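# A short proof that Aut(F₂) is a CAT(0) group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a direct proof of the theorem of Piggott, Ruane and Walsh that $\operatorname{Aut}(F_2)\cong\operatorname{Aut}(B_4)$ acts faithfully and geometrically on a CAT(0) 2-complex. The complex is built from the bases of $F_2$, so the whole group acts by construction. Its vertex links are octagons with four diagonals. It is simply connected by an elementary argument with word lengths, in which the two generators have lengths $1$ and $\sqrt2$.

## 1. Introduction

Let $F_2$ be the free group of rank two and $B_4$ the braid group on four strands. An action is *geometric* if it is isometric, properly discontinuous and cocompact.

**Theorem** (Piggott–Ruane–Walsh [PRW]). *The groups $\operatorname{Aut}(F_2)$ and $\operatorname{Aut}(B_4)$ act faithfully and geometrically on a locally finite, piecewise Euclidean CAT(0) 2-complex.*

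**Previous work.** Brady [B1] obtained such an action for a subgroup of index 24 in $\operatorname{Aut}(F_2)$. The only proof for the whole group that I know of has four stages.

1. Brady [B2] constructs a CAT(0) 3-complex with a geometric action of $B_4$.
2. Splitting off the direction of the centre $Z$ gives a CAT(0) 2-complex $X_0$ with a geometric action of $B_4/Z$. Crisp and Paoluzzi [CP] explain this in detail.
3. Piggott, Ruane and Walsh extend the action to $\operatorname{Aut}(B_4)$ by finding one more isometry. They use the theorem of Dyer and Grossman [DG] that $\operatorname{Out}(B_4)$ has order two.
4. The isomorphism $\operatorname{Aut}(B_4)\cong\operatorname{Aut}(F_2)$ transfers the result.

It is remarked in [PRW] that one might instead prove directly that $X_0$ is simply connected, but no argument is given. Barré and Pichot [BP] later gave other constructions of $X_0$ from triangles and rhombi. They rely on the known action to relate these to $\operatorname{Aut}(F_2)$.

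**What is new.** The proof is new. The space is Brady's, as we check in Section 5. There are two simplifications.

- We define the complex in terms of bases of $F_2$. There is then no action to extend, and faithfulness, properness and cocompactness are immediate.
- We prove simple connectivity from scratch. The method is classical: Nielsen's cancellation argument and Whitehead's peak reduction (see [LS, Chapter I] and [M]). In rank two, irrational weights remove all ties, and peak reduction comes down to two applications of the four-point inequality in a tree.

The proof for $\operatorname{Aut}(F_2)$ uses no braid group, 3-complex or splitting theorem. It does not assume a presentation, or even a generating set, of $\operatorname{Aut}(F_2)$. The only theorem it quotes is the standard link criterion.

**Link criterion** [BH, I.7.50, II.5.4, II.5.6]. *Let $X$ be a simply connected piecewise Euclidean 2-complex with finitely many shapes of cells. If every embedded cycle in every vertex link has length at least $2\pi$, then $X$ is a complete CAT(0) space.*

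To restate the result for $\operatorname{Aut}(B_4)$ we use, as [PRW] do, the algebraic fact that $\operatorname{Aut}(B_4)\cong\operatorname{Aut}(F_2)$. See [KPS, Theorem 5] or [KR, Remark 1.10].

## 2. The complex and the action

Let $F=F_2$ be free on $a,b$. A *basis* is an ordered pair $(x,y)$ that freely generates $F$. For a basis $(x,y)$ we write
$$[x,y]=\{x,x^{-1},y,y^{-1}\}.$$
(No commutators occur in this paper.) These sets are the **vertices** of our complex $X$.

**Edges.** For each basis $(x,y)$, declare $[x,y]$ adjacent to
$$N(x,y)=[x,\,x^{-1}y].$$
This relation is symmetric, since $N(x^{-1},x^{-1}y)=[x,y]$. A vertex $[u,v]$ comes from eight bases, and these give eight distinct neighbours:
$$[u,u^{\pm1}v],\qquad [u,vu^{\pm1}],\qquad [v,v^{\pm1}u],\qquad [v,uv^{\pm1}].$$
So oriented edges correspond bijectively to bases.

We attach one 2-cell to each of the following cycles, regarded without base point or orientation.

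**Triangles.** For each basis $(p,q)$, define $r$ by $pqr=1$, and fill the cycle
$$[p,q],\quad [q,r],\quad [r,p] \tag{T}$$
with an equilateral triangle of side 1. By cyclic symmetry, a triangle can be written in this form starting from any of its vertices.

**Rhombi.** For each basis $(x,y)$ and each $z\in\{x,x^{-1}\}$, consider the cycle
$$[x,y],\quad [x,x^{-1}y],\quad [x,x^{-1}yz],\quad [x,yz]. \tag{R}$$
These cycles are the unit squares of the grids $(i,j)\mapsto[x,x^iyx^j]$. So each can be written in the form (R) starting from any of its vertices.

Two vertices of such a grid are conjugate in $F$ if and only if they have the same value of $i+j$ (abelianise to see "only if"). Hence exactly one pair of opposite vertices of (R) is a conjugate pair. Fill (R) with a rhombus of side 1 that has angle $\pi/3$ at those two vertices. Its angle at $[x,y]$ is then $\pi/3$ if $z=x$, and $2\pi/3$ if $z=x^{-1}$.

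**Lemma 1.** *The complex $X$ is locally finite. The group $\operatorname{Aut}(F)$ acts on it faithfully, properly discontinuously and cocompactly, mapping cells isometrically to cells.*

*Proof.* Each vertex has eight neighbours, so $X$ is locally finite. The construction, including the angles, is invariant under automorphisms of $F$. The group $\operatorname{Aut}(F)$ acts simply transitively on bases, hence on oriented edges. So the action is faithful, has one orbit of vertices, and has vertex stabilisers of order eight. ∎

## 3. The link

**Lemma 2.** *Every embedded cycle in a vertex link of $X$ has length at least $2\pi$.*

*Proof.* The vertices of the link of $V=[u,v]$ are the eight bases $(x,y)$ with $[x,y]=V$.

In the triangle (T) with $(p,q)=(x^{-1},y)$, the neighbours of $V$ are $N(x,y)$ and $N(y,x)$. In the rhombus (R) they are $N(x,y)$ and $N(z,y^{-1})$. So the edges of the link are as follows.

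| Corner | Joins $(x,y)$ to | Length |
|---|---|---|
| triangle | $(y,x)$ | $\pi/3$ |
| rhombus, acute | $(x,y^{-1})$ | $\pi/3$ |
| rhombus, obtuse | $(x^{-1},y^{-1})$ | $2\pi/3$ |

No edge is doubled: a triangle is determined by its vertices, and the triples $(x,y,z)$ and $(z,y^{-1},x)$ give the same cycle (R).

The edges of length $\pi/3$ form the octagon
$$(u,v),\ (v,u),\ (v,u^{-1}),\ (u^{-1},v),\ (u^{-1},v^{-1}),\ (v^{-1},u^{-1}),\ (v^{-1},u),\ (u,v^{-1}).$$
The edges of length $2\pi/3$ are the four pairwise disjoint diagonals joining opposite vertices.

An embedded cycle with no diagonal has length $8\pi/3$. One with exactly one diagonal uses four sides, so it has length $2\pi$. One with at least two diagonals uses at least two sides, so it has length at least $2\pi$. ∎

## 4. Simple connectivity

Give the letters $a^{\pm1}$ length $1$ and the letters $b^{\pm1}$ length $\sqrt2$. Let $|g|$ be the total length of the reduced word for $g\in F$. We need three facts.

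**(1)** *If $(x,y)$ is a basis, then $|x|\ne|y|$.*

Otherwise $x$ and $y$ would contain equally many letters $a^{\pm1}$, and equally many letters $b^{\pm1}$. Their images in the quotient $(\mathbb Z/2)^2$ would be equal, and so could not generate it.

**(2)** *If $g\neq1$, then $|g^2|>|g|$.*

Write $g$ as a reduced word $wcw^{-1}$ with $c$ cyclically reduced. Then $|g^2|=|g|+|c|$.

**(3)** *For all $f,g,k\in F$,*
$$|fgk|+|g|\ \le\ \max\{\,|fg|+|gk|,\ |f|+|k|\,\}.$$

This is the four-point inequality for $1,f,fg,fgk$ in the weighted Cayley tree. Four points of a tree span a possibly degenerate letter H. So of the three distance sums obtained by pairing them off, two are equal and the third is no larger.

Define the *height* of the vertex $[x,y]$ to be $|x|+|y|$. Only finitely many vertices lie below any given height.

Passing from $[x,y]$ to $N(x,y)$ changes the height by $|x^{-1}y|-|y|$. This is nonzero by (1), because $(x^{-1}y,y)$ is a basis. Thus **adjacent vertices have different heights**. Call the basis $(x,y)$ *descending* if $|x^{-1}y|<|y|$.

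**Lemma 3** (Nielsen). *Every vertex other than $[a,b]$ has a lower neighbour.*

*Proof.* Suppose that $V$ has no lower neighbour. Then $|x^{-1}y|>|y|$ for all distinct $x,y\in V$; when $x=y^{-1}$ this is (2). Exchanging $x$ and $y$ gives $|x^{-1}y|>|x|$ as well. So less than half of each factor, measured by length, cancels in the product $x^{-1}y$.

Consequently, in a product $x_1\cdots x_n$ of elements of $V$ with $x_{i+1}\ne x_i^{-1}$, at least one letter of each factor survives reduction. Since $V$ generates $F$, the letters $a$ and $b$ are such products, necessarily with $n=1$. Hence $V=[a,b]$. ∎

**Lemma 4.** *If $A$ and $B$ are lower neighbours of $V$, then the path $A,V,B$ is homotopic, relative to its endpoints, to an edge path whose vertices are all lower than $V$.*

*Proof.* Write $A\sim B$ when the conclusion holds. This is an equivalence relation on the lower neighbours of $V$.

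By (1) we may write $V=[u,v]$ with $|u|<|v|$. Let $x,z$ denote elements of $\{u^{\pm1}\}$, and $y$ an element of $\{v^{\pm1}\}$. Every neighbour of $V$ has the form $N(x,y)$ or $N(y,x)$.

If $(y,x)$ is descending, then
$$|x^{-1}y|=|y^{-1}x|<|x|<|y|.$$
So $(x,y)$ is descending too, and the triangle with vertices $V,N(x,y),N(y,x)$ gives $N(y,x)\sim N(x,y)$. It therefore suffices to consider descending bases of the form $(x,y)$.

The bases $(u,y)$ and $(u^{-1},y)$ cannot both be descending. If they were, (3) with $(f,g,k)=(u,y,y^{-1}u)$ would give
$$|u^2|+|y|\ \le\ |u|+\max\{|uy|,\,|u^{-1}y|\}\ <\ |u|+|y|,$$
contrary to (2).

So at most two descending bases remain. If there are two, they have the form $(x,v)$ and $(z,v^{-1})$, which means that $|x^{-1}v|<|v|$ and $|vz|<|v|$. Now (3) with $(f,g,k)=(x^{-1},v,z)$ gives
$$|x^{-1}vz|+|v|\ \le\ \max\{\,|x^{-1}v|+|vz|,\ 2|u|\,\}\ <\ 2|v|.$$
Hence $|x^{-1}vz|<|v|$. In the rhombus
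$$V,\quad N(x,v),\quad [x,x^{-1}vz],\quad N(z,v^{-1}),$$
the last three vertices are therefore lower than $V$. Thus $N(x,v)\sim N(z,v^{-1})$. ∎

**Proof of the Theorem.** By Lemma 3, every vertex is joined to $[a,b]$ by a descending path. So $X$ is connected.

Take a nonconstant closed edge path, and let $H$ be the greatest height it reaches. At each visit to height $H$, the preceding and following vertices are strictly lower. Lemma 4 removes these visits one at a time, giving a freely homotopic closed path of smaller greatest height. Only finitely many heights lie below $H$, so repeating this ends at a constant path. Hence $X$ is simply connected.

By Lemma 2 and the link criterion, $X$ is a complete CAT(0) space. It is locally compact, hence proper. By Lemma 1, $\operatorname{Aut}(F_2)$ acts on $X$ faithfully and geometrically, and so does the isomorphic group $\operatorname{Aut}(B_4)$. ∎

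## 5. Two complements

Neither of these is needed for the Theorem.

**Biautomaticity.** We also recover the corollary in [PRW] that $\operatorname{Aut}(F_2)$ is biautomatic. Cut every rhombus along its short diagonal, obtaining a complex $X'$ of equilateral triangles. The vertex $[u,v]$ gains four distinct new neighbours:
$$[u,uvu],\qquad [u,u^{-1}vu^{-1}],\qquad [v,vuv],\qquad [v,v^{-1}uv^{-1}].$$
By Lemma 2, the links of $X'$ have girth at least six. So $X'$ is a simply connected simplicial 2-complex with links of girth at least six; that is, it is systolic. A group acting simplicially, properly discontinuously and cocompactly on a systolic complex is biautomatic [JS, Theorem 13.1].

**The complex $X'$ is Brady's $X_0$.** Let $\sigma_1,\sigma_2,\sigma_3$ be the standard generators of $B_4$. Put $\xi=\sigma_2\sigma_1\sigma_3$, so that $Z=\langle\xi^4\rangle$. As described in [PRW], $X_0$ is the flag complex on $B_4/\langle\xi\rangle$ in which $g\langle\xi\rangle$ is adjacent to $g\ell\langle\xi\rangle$. Here $\ell$ runs over the twelve conjugates of the $\sigma_i^{\pm1}$ by powers of $\xi$.

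By [KR, §1], $B_4/Z$ is isomorphic to the group of automorphisms of $F$ that have determinant one on the abelianisation. In a suitable basis $(u,v)$, the isomorphism is
$$\sigma_1:(u,v)\mapsto(u,vu^{-1}),\qquad \sigma_2:(u,v)\mapsto(v,vu^{-1}v),\qquad \sigma_3:(u,v)\mapsto(u,u^{-1}v).$$
Then $\xi$ sends $(u,v)$ to $(v,u^{-1})$. So $B_4$ is transitive on the vertices of $X'$, and the stabiliser of $[u,v]$ is $\langle\xi\rangle$. The formulas show that the twelve elements $\ell$ carry $[u,v]$ to its twelve neighbours. Since systolic complexes are flag, $g\langle\xi\rangle\mapsto g[u,v]$ is a $B_4$-equivariant isomorphism $X_0\to X'$.
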